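\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Pc}{\mathscr{P}^{\rm ac}_{\rm cpt}(M)}
\newcommand{\TwCD}{{\rm TwCD}}
\newcommand{\TwBM}{{\rm TwBM}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\large\bf Lower weighted Ricci curvature bounds and\\
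twisted displacement convexity in the full parameter range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for all values of its parameters, the curvature bound expressed by the twisted curvature-dimension condition of Kuwae--Sakurai. Their characterization of a lower $N$-weighted Ricci curvature bound fails in the case $\eps=0$ which they left open. On the other hand, it extends from $0<\eps^2<\eps_0$ to $0<\eps^2\leq n\eps_0$, and this range is optimal. We also characterize the excluded bounds by a twisted convexity of the Boltzmann entropy. The results hold on Finsler manifolds and for variable lower bounds, and include the equivalence with a Brunn--Minkowski inequality.
\end{abstract}

\section{Introduction}

The purpose of this paper is to complete the characterization of lower $N$-weighted Ricci curvature bounds with $\eps$-range by displacement convexity, which was begun by Sakurai \cite{Sa} and Kuwae--Sakurai \cite{KS}.

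\subsection{Background}
Let $(M,F)$ be a connected, forward complete Finsler manifold without boundary, of dimension $n\geq2$. Let $d$ be its distance, and $\m$ a measure with smooth positive density. For a tangent vector $v\neq0$, let $g_v$ be the fundamental tensor, and define $f(v)$ by $\m=e^{-f(v)}{\rm vol}_{g_v}$ at the base point of $v$. We write $f'(v),f''(v)$ for the derivatives of $f$ along the geodesic flow. For $N\in\,]-\infty,+\infty]\setminus\{n\}$, the \emph{$N$-weighted Ricci curvature} is
\begin{equation}\label{eq:Ric}
\Ric_f^N(v):=\Ric(v)+f''(v)-\frac{f'(v)^2}{N-n}=\Ric_f^1(v)-\frac{\eps_0}{n-1}f'(v)^2,\qquad \eps_0:=\frac{N-1}{N-n},
\end{equation}
with $\eps_0=1$ for $N=+\infty$. We put $\Ric_f^n(v):=\Ric(v)+f''(v)$ if $f'(v)=0$, and $\Ric_f^n(v):=-\infty$ otherwise. On a Riemannian manifold, $f$ is a function on $M$, and $f'=df$, $f''=\nabla^2f$.

The constant bound $\Ric_f^N\geq KF^2$ is equivalent to the curvature-dimension condition ${\rm CD}(K,N)$. For $N\in[n,+\infty]$ this goes back to \cite{CMS}, \cite{RS}, \cite{St}, \cite{LV}, and to Ohta \cite{O1} in the Finsler case. Ohta \cite{O2}, \cite{O3} also treated $N\leq0$. Ketterer \cite{Ke} allowed variable lower bounds for $N\in[n,+\infty[$, and Assouline \cite{As} obtained an $L^1$ characterization for Lagrangians with $N\in[n,+\infty]$.

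Following Wylie--Yeroshkin \cite{WY} and Kuwae--Li \cite{KL}, Lu--Minguzzi--Ohta \cite{LMO} studied the bound
\begin{equation}\label{eq:LMO}
\Ric_f^N\geq K\,e^{-\frac{4(1-\eps)f}{n-1}}F^2
\end{equation}
for $N\in\,]-\infty,1]\cup[n,+\infty]$. Their \emph{$\eps$-range} is $\eps=0$ for $N=1$, $\eps\in\R$ for $N=n$, and $\eps^2<\eps_0$ otherwise. Their comparison theorems involve the constant
\[
c_{N,\eps}:=\frac1{n-1}\left(1-\eps^2\,\frac{N-n}{N-1}\right),\qquad c_{1,0}:=\frac1{n-1},
\]
which is positive in this range. On Riemannian manifolds, Kuwae--Sakurai \cite[Theorem 1.6]{KS} proved that \eqref{eq:LMO} with $K=\kappa/c_{N,\eps}$ is equivalent to a twisted curvature-dimension condition $\TwCD(\kappa,N,\eps)$. The case $N=1$ is due to Sakurai \cite{Sa}. For $N\neq1,n$, their theorem requires
\[
0<\eps^2<\eps_0 .
\]
They regarded the restriction $\eps\neq0$ as technical, and left open whether it can be removed \cite[Remark 1.7]{KS}. We show that it cannot, while the upper restriction can be relaxed.

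\subsection{Main results}
We treat $\eps$ and $c$ as independent real parameters, and set
\[
\delta:=1-(n-1)c,\qquad p:=\frac{c}{c+1}\quad(p:=-\infty\text{ if }c=-1).
\]
Let $\mathcal K$ be the set of continuous functions $k:TM\to\R$ with $k(rv)=r^2k(v)$ for $r\geq0$. It contains the right hand side of \eqref{eq:LMO}. Fix $k\in\mathcal K$.

For a geodesic $\gamma:[0,1]\to M$, put
\[
w(t):=\exp\left(\frac{2(1-\eps)}{n-1}f(\dot\gamma(t))\right),\qquad L\xi:=\frac{(w\xi')'}{w},
\]
with $w:=1$ if $\gamma$ is constant. As in \cite{Ke}, the coefficients come from a differential equation, namely
\begin{equation}\label{eq:ODE}
L\xi+c\,k(\dot\gamma)\,\xi=0 .
\end{equation}
We call $\gamma$ \emph{regular} if the solution with $\xi(0)=0$, $\xi'(0)=1$ is positive on $]0,1]$. In this case, let $\sigma_0,\sigma_1$ be the solutions with boundary values $(1,0)$ and $(0,1)$, respectively. They are positive on $]0,1[$ by the Sturm separation theorem. If $\gamma$ is not regular, we set $\sigma_0=\sigma_1:=+\infty$. When $c=0$, every $\gamma$ is regular and $\sigma_0+\sigma_1=1$; we then define $\eta_i$ by $L\eta_i=-k(\dot\gamma)\sigma_i$ and $\eta_i(0)=\eta_i(1)=0$.

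For $t\in\,]0,1[$ write $t_0:=1-t$ and $t_1:=t$. The \emph{twisted coefficients} $\beta_i$ and the weights $\theta_i$ of $(\gamma,t)$, $i=0,1$, are
\[
\beta_i:=\left(\frac{\sigma_i(t)}{t_i}\right)^{1/c},\ \ \theta_i:=t_i\quad\text{if }c\neq0;\qquad
\beta_i:=\frac{t_i}{\sigma_i(t)}\,e^{\eta_i(t)/\sigma_i(t)},\ \ \theta_i:=\sigma_i(t)\quad\text{if }c=0 .
\]
For $a_0,a_1>0$, we define the \emph{twisted mean}
\[
\MM_t^\gamma(a_0,a_1):=\big(\theta_0(\beta_0a_0)^p+\theta_1(\beta_1a_1)^p\big)^{1/p}.
\]
It is read as $(\beta_0a_0)^{\theta_0}(\beta_1a_1)^{\theta_1}$ for $p=0$, and as $\min_i\beta_ia_i$ for $p=-\infty$. For non-regular $\gamma$ it equals $+\infty$ if $c>0$, and $0$ if $c<0$.

For a function $U$ we write $u(r):=U(r)/r$, and interpret $u(0),u(+\infty)$ as limits. For $c>-1$, let $\mathcal{DC}_c$ be the set of continuous convex $U:[0,+\infty[\,\to\R$ with $U(0)=0$ such that $z\mapsto u(z^{-1/p})$ is convex on $]0,+\infty[$. For $p=0$ we require instead that $z\mapsto u(e^{-z})$ be convex. For $c\neq-1$ we set
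\[
H(r):=\frac{r(1-r^{-p})}{p}\quad(p\neq0),\qquad H(r):=r\log r\quad(p=0).
\]
Then $H\in\mathcal{DC}_c$ for $c>-1$.

Let $\Pc$ be the set of compactly supported probability measures which are absolutely continuous with respect to $\m$. The $L^2$-optimal transport between $\mu_0,\mu_1\in\Pc$ is described by a probability measure $\Pi$ on minimal geodesics $\gamma:[0,1]\to M$, and $\mu_t=\rho_t\m$ denotes the law of $\gamma(t)$ (see Theorem \ref{thm:OT}). For $X,Y\subset M$, let $\Gamma(X,Y)$ be the set of minimal geodesics from $X$ to $Y$, and $Z_t(X,Y):=\{\gamma(t)\mid\gamma\in\Gamma(X,Y)\}$.

\begin{defn}
For $c>-1$, the condition $\TwCD_{\eps,c}(k)$ means that
\begin{equation}\label{eq:TwCD}
\int_Mu(\rho_t)\,\dd\mu_t\leq\int\sum_{i=0}^1\theta_i\,u\left(\frac{\rho_i(\gamma(i))}{\beta_i}\right)\Pi(\dd\gamma)
\end{equation}
for all $\mu_0,\mu_1\in\Pc$, $t\in\,]0,1[$, and $U\in\mathcal{DC}_c$ for which both sides are defined. For $c\neq-1$, the relaxed condition $\TwCD^{\rm rel}_{\eps,c}(k)$ means that \eqref{eq:TwCD} holds for $U=H$; both sides are then always defined. For $c=-1$, both conditions mean that
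\begin{equation}\label{eq:sup}
\|\rho_t\|_{L^\infty}\leq\max_{i=0,1}\ \esssup_{\Pi}\frac{\rho_i(\gamma(i))}{\beta_i}.
\end{equation}
The \emph{twisted Brunn--Minkowski inequality} $\TwBM_{\eps,c}(k)$ means that
\[
\m(Z_t(X,Y))\geq\inf_{\gamma\in\Gamma(X,Y)}\MM_t^\gamma(\m(X),\m(Y))
\]
for all compact $X,Y\subset M$ of positive measure and $t\in\,]0,1[$.
\end{defn}

\begin{remark}\label{rem:KS}
Let $M$ be Riemannian, $c=c_{N,\eps}>0$, and let $k$ be the right hand side of \eqref{eq:LMO} with $K=\kappa/c$. Then \eqref{eq:ODE} is solved by $\mathfrak s_\kappa\big(F(\dot\gamma)\int_0^tw^{-1}\big)$, where $\mathfrak s_\kappa''+\kappa\mathfrak s_\kappa=0$, $\mathfrak s_\kappa(0)=0$, $\mathfrak s_\kappa'(0)=1$. Hence $\beta_0,\beta_1$ agree $\Pi$-almost everywhere with the coefficients of \cite{KS}, and $\TwCD_{\eps,c}(k)$ is $\TwCD(\kappa,N,\eps)$. Non-compact supports, which are allowed in \cite{KS}, make no difference (Remark \ref{rem:noncpt}).
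\end{remark}

For $c\leq1/(n-1)$, we define
\[
N_*:=1\quad\text{if }\eps=0,\qquad N_*:=\frac{n\eps^2-\delta}{\eps^2-\delta}\quad\text{if }\eps\neq0,
\]
where $N_*:=+\infty$ if $\eps^2=\delta>0$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\eps\in\R$ and $k\in\mathcal K$. If $-1\leq c\leq1/(n-1)$, then the following are equivalent:
\begin{enumerate}
\item $\Ric_f^{N_*}\geq k$;
\item $(M,F,\m)$ satisfies $\TwCD_{\eps,c}(k)$;
\item $(M,F,\m)$ satisfies $\TwCD^{\rm rel}_{\eps,c}(k)$;
\item $(M,F,\m)$ satisfies $\TwBM_{\eps,c}(k)$.
\end{enumerate}
For all other $c\in\R$, the statements 3 and 4 fail on every $(M,F,\m)$.
\end{thm}

In the parameters of \cite{KS}, this reads as follows.

\begin{cor}\label{cor:range}
Let $N\in\,]-\infty,1[\,\cup\,]n,+\infty]$, $\eps\in\R$, $c=c_{N,\eps}$ and $k\in\mathcal K$.
\begin{enumerate}
\item[\rm(a)] If $0<\eps^2\leq n\eps_0$, then each of 2, 3, 4 is equivalent to $\Ric_f^N\geq k$.
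\item[\rm(b)] If $\eps^2>n\eps_0$, then 3 and 4 never hold.
\item[\rm(c)] If $\eps=0$, then each of 2, 3, 4 is equivalent to $\Ric_f^1\geq k$. For every $\kappa\in\R$, there is a complete weighted Riemannian manifold of dimension $n$ which satisfies $\TwCD(\kappa,N,0)$, but violates \eqref{eq:LMO} with $\eps=0$ for every $K\in\R$.
\end{enumerate}
\end{cor}

The obstruction in (c) is elementary, since $\TwCD(\kappa,N,0)$ does not depend on $N$. The range in (a) contains $\eps=1$ exactly when $N\leq0$ or $N>n$. Thus it also contains the characterizations by ${\rm CD}(K,\infty)$ and by ${\rm CD}(K,N)$ with $N\leq0$, which lie outside the $\eps$-range.

The excluded bounds can still be characterized, because the $\eps$ in the twist need not be the one in the bound. For $c=0$ the inequality is explicit, and it contains no derivative of $f$.

\begin{cor}\label{cor:Boltzmann}
Let $N\in\,]-\infty,1]\,\cup\,]n,+\infty]$ and $k\in\mathcal K$. Define $w$ with $\eps=\sqrt{\eps_0}$, and put
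\[
a_\gamma:=\int_0^1w^{-1},\qquad s_\gamma(t):=\frac1{a_\gamma}\int_0^tw^{-1},\qquad G(x,y):=\min\{x,y\}-xy .
\]
Then $\Ric_f^N\geq k$ if and only if, for all $\mu_0,\mu_1\in\Pc$ and $t\in\,]0,1[$,
\begin{align*}
\int_M\rho_t\log\rho_t\,\dd\m\leq\int\bigg\{&(1-s)\log\frac{(1-s)\rho_0(\gamma(0))}{1-t}+s\log\frac{s\,\rho_1(\gamma(1))}{t}\\
&-a_\gamma\int_0^1G(s,s_\gamma(\tau))\,w(\tau)\,k(\dot\gamma(\tau))\,\dd\tau\bigg\}\,\Pi(\dd\gamma),
\end{align*}
where $s=s_\gamma(t)$. In particular, this characterizes \eqref{eq:LMO} for every real value of the parameter $\eps$ in \eqref{eq:LMO}, including $0$.
\end{cor}

One can instead keep the twist and the entropies used in \cite{KS} for $\eps=0$, and correct the equation \eqref{eq:ODE}.

\begin{cor}\label{cor:allN}
For every $N\in\,]-\infty,+\infty]\setminus\{n\}$ and $k\in\mathcal K$, the bound $\Ric_f^N\geq k$ is equivalent to $\TwCD_{0,1/(n-1)}\big(k+\frac{\eps_0}{n-1}(f')^2\big)$.
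\end{cor}

\begin{remark}
Corollary \ref{cor:allN} includes $N\in\,]1,n[$, but its coefficients involve $f'$. The number $N_*$ never lies in $]1,n[$, and we do not know a characterization for such $N$ which is free of derivatives of $f$.
\end{remark}

The Riccati inequality below comes from \cite{LMO}, \cite{KS}, and the splitting of the Jacobian into two factors from \cite{St}. For the converse implication we replace the Taylor expansions of \cite{KS} by an exact argument. It tests the Brunn--Minkowski inequality on adapted parallelotopes, an idea of Magnabosco--Portinale--Rossi \cite{MPR}. They proved that this inequality implies ${\rm CD}(K,N)$ on weighted Riemannian manifolds, and proposed the Finsler case, which is contained in Theorem \ref{thm:main}. See \cite{As2} for a magnetic analogue. In Section \ref{sec:cont} we extend the equivalence to continuous densities.

\section{Preliminaries}
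This section collects the facts on Jacobi fields and optimal transport that we use.

\subsection{Jacobi fields}
We refer to \cite{O4}. Along a non-constant geodesic $\gamma:[0,1]\to M$, choose a parallel $g_{\dot\gamma}$-orthonormal frame $e_1,\dots,e_n$ with $e_n=\dot\gamma/F(\dot\gamma)$. In this frame the Jacobi equation is $Y''+RY=0$, where $R(t)$ is symmetric, $Re_n=0$ and $\tr R=\Ric(\dot\gamma)$.

We call an $n\times n$ matrix solution $E$ \emph{admissible} if $E(0)=I$, $E'(0)$ is symmetric, and $\det E>0$ on $[0,1]$. Since $E^TE'-(E')^TE$ is constant, $A:=E'E^{-1}$ is symmetric, and it satisfies $A'+A^2+R=0$. With $f_\gamma:=f\circ\dot\gamma$, the \emph{weighted Jacobian} of $E$ is
\[
J_t:=e^{-f_\gamma(t)+f_\gamma(0)}\det E(t).
\]

We call a non-constant minimal geodesic $\gamma$ \emph{short} if it is regular and $\gamma(1)$ is not a cut point of $\gamma(0)$. Pairs of points near $(\gamma(0),\gamma(1))$ are then joined by unique minimal geodesics, which depend smoothly on the pair. The quantities $\beta_i,\theta_i$ depend continuously on these geodesics.

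If a geodesic shrinks to a point, then $R\to0$, $k(\dot\gamma)\to0$ and $w/w(0)\to1$ uniformly. Hence it eventually becomes short, and $\beta_i\to1$.

\subsection{Optimal transport theory}
The next theorem is due to McCann \cite{Mc} and Cordero-Erausquin--McCann--Schmuckenschl\"ager \cite{CMS} in the Riemannian case, and to Ohta \cite{O1} in the Finsler case (see also \cite[Chapter 18]{O4}).

\begin{thm}\label{thm:OT}
Let $\mu_0,\mu_1\in\Pc$. There is a Borel family of minimal geodesics $\gamma_x$ with $\gamma_x(0)=x$ such that the maps $T_t(x):=\gamma_x(t)$ have the following properties.
\begin{enumerate}
\item $(T_0,T_1)_\sharp\mu_0$ is the unique optimal coupling for the cost $d^2$, and $\mu_t:=(T_t)_\sharp\mu_0$ has a density $\rho_t$ with respect to $\m$.
\item For $\mu_0$-almost every $x$, $\gamma_x$ is the only minimal geodesic from $x$ to $T_1(x)$.
\item For each $t\in\,]0,1[$ and $\mu_0$-almost every $x$,
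\begin{equation}\label{eq:MA}
\rho_0(x)=\rho_t(T_t(x))\,J_t=\rho_1(T_1(x))\,J_1 .
\end{equation}
Here $J\equiv1$ if $\gamma_x$ is constant. Otherwise $J$ is the weighted Jacobian of an admissible solution along $\gamma_x$, namely $E(\tau)=(dT_\tau)_x$.
\end{enumerate}
\end{thm}

The measure $\Pi$ is the image of $\mu_0$ under $x\mapsto\gamma_x$. On Riemannian manifolds, the theorem holds for all absolutely continuous probability measures with finite second moment (\cite{FG}, \cite[Theorems 8.7, 11.1]{Vi}).

\section{Key inequalities}\label{sec:key}
For $v\neq0$ and $q\in\R$, set
\[
Q(v,q):=\Ric_f^1(v)+\frac{\delta q^2+2\eps qf'(v)}{n-1}.
\]
We claim that
\begin{equation}\label{eq:inf}
\inf_{q\in\R}Q(v,q)=\Ric_f^{N_*}(v)\qquad\text{for }\delta\geq0 .
\end{equation}
For $\delta>0$, this follows from \eqref{eq:Ric} and $(N_*-1)/(N_*-n)=\eps^2/\delta$. For $\delta=0$ and $\eps\neq0$ it is the definition of $\Ric_f^n$, and for $\delta=\eps=0$ it is clear.

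In this section we show that the curvature bound is equivalent to a Jacobian inequality (cf.\ \cite[Proposition 3.1]{KS} for one direction).

\begin{prop}\label{prop:key}
Let $-1\leq c\leq1/(n-1)$. If $\Ric_f^{N_*}\geq k$, then
\begin{equation}\label{eq:J}
J_t\geq\MM_t^\gamma(J_0,J_1)
\end{equation}
for every non-constant geodesic $\gamma$, every admissible $E$ and every $t\in\,]0,1[$. Conversely, if \eqref{eq:J} holds for all short $\gamma$ and all such $E$ and $t$, then $\Ric_f^{N_*}\geq k$.
\end{prop}

\subsection{Riccati inequalities}
For an admissible $E$ with $A=(a_{ij})$, we define
\[
b(t):=\exp\int_0^ta_{nn},\qquad h:=\log\det E-\log b,\qquad l:=h-f_\gamma+f_\gamma(0),
\]
so that $J_t=b(t)e^{l(t)}$. For any function $l$ along $\gamma$, put
\[
\RR[l]:=Ll+c\,(l')^2+k(\dot\gamma).
\]

\begin{lem}\label{lem:Riccati}
The function $b$ is concave, and
\[
\RR[l]\leq k(\dot\gamma)-Q(\dot\gamma,l').
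\]
Equality holds at every time at which $A$ is diagonal and $a_{11}=\dots=a_{n-1,n-1}$.
\end{lem}
\begin{proof}
Since $R_{nn}=0$, we have $a_{nn}'=-\sum_ja_{nj}^2\leq-a_{nn}^2$. Hence $b''\leq0$. Moreover $h'=\sum_{i<n}a_{ii}$, and
\[
h''=-\sum_{i<n}\sum_{j\leq n}a_{ij}^2-\Ric(\dot\gamma)\leq-\frac{(h')^2}{n-1}-\Ric(\dot\gamma),
\]
with equality in the stated case. Substituting $h'=l'+f_\gamma'$ gives
\[
l''\leq-\frac{(l')^2+2l'f_\gamma'}{n-1}-\Ric_f^1(\dot\gamma).
\]
It remains to add $\frac{2(1-\eps)}{n-1}f_\gamma'l'+c(l')^2+k(\dot\gamma)$ to both sides.
\end{proof}

For regular $\gamma$ and $l_0,l_1\in\R$, we set
\[
\ell_t(l_0,l_1):=\begin{cases}
c^{-1}\log\big(\sigma_0(t)e^{cl_0}+\sigma_1(t)e^{cl_1}\big)&\text{if }c\neq0,\\[2pt]
\sigma_0(t)l_0+\sigma_1(t)l_1+\eta_0(t)+\eta_1(t)&\text{if }c=0 .
\end{cases}
\]

\begin{lem}\label{lem:comp}
Let $l\in C^2([0,1])$ and $t\in\,]0,1[$.
\begin{enumerate}
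\item If $\RR[l]\leq0$ and $c>0$, then $\gamma$ is regular.
\item Let $\gamma$ be regular. If $\RR[l]\leq0$, then $l(t)\geq\ell_t(l(0),l(1))$. If $\RR[l]>0$, then $l(t)<\ell_t(l(0),l(1))$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $D:=e^{cl}$ satisfies $LD+ck(\dot\gamma)D=cD\,\RR[l]$.

For the first assertion, suppose that the solution $\xi$ of \eqref{eq:ODE} with $\xi(0)=0$, $\xi'(0)=1$ has a first zero $\tau\in\,]0,1]$. Then
\[
0>w(\tau)\xi'(\tau)D(\tau)-w(0)D(0)=\big[w(\xi'D-\xi D')\big]_0^\tau=-c\int_0^\tau w\,\xi D\,\RR[l]\geq0,
\]
which is a contradiction.

For the second, put $y:=c^{-1}\big(D-\sigma_0D(0)-\sigma_1D(1)\big)$ if $c\neq0$, and $y(t):=l(t)-\ell_t(l(0),l(1))$ if $c=0$. In both cases $y(t)$ has the sign of $l(t)-\ell_t(l(0),l(1))$. Also $y(0)=y(1)=0$ and $Ly+ck(\dot\gamma)y=D\,\RR[l]$. Green's formula gives
\[
y(t)=-\frac1{w(0)\sigma_1'(0)}\int_0^1\sigma_1(\min\{t,\tau\})\,\sigma_0(\max\{t,\tau\})\,\big(wD\,\RR[l]\big)(\tau)\,\dd\tau .
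\]
As $\sigma_1'(0)>0$, both claims follow.
\end{proof}

\subsection{Jacobian inequalities}
The next lemma combines the two factors of $J_t$. Its equality case will allow us to separate them again.

\begin{lem}\label{lem:mean}
Let $c\geq-1$, and let $\gamma$ be regular. For $b_0,b_1>0$, $l_0,l_1\in\R$ and $t\in\,]0,1[$,
\[
(t_0b_0+t_1b_1)\,e^{\ell_t(l_0,l_1)}\geq\MM_t^\gamma(b_0e^{l_0},b_1e^{l_1}).
\]
Equality holds if $t_0b_0:t_1b_1=\sigma_0(t)e^{cl_0}:\sigma_1(t)e^{cl_1}$.
\end{lem}
\begin{proof}
Consider the probability vectors
\[
x_i:=\frac{t_ib_i}{t_0b_0+t_1b_1},\qquad y_i:=\frac{\sigma_i(t)e^{cl_i}}{\sigma_0(t)e^{cl_0}+\sigma_1(t)e^{cl_1}} .
\]
For $c\neq0,-1$ we have $p/c=1-p$, and hence $t_i(\beta_ib_ie^{l_i})^p=(t_ib_i)^p(\sigma_i(t)e^{cl_i})^{1-p}$. The right hand side of the desired inequality, divided by the left hand side, is therefore
\[
\Big(\sum_iy_i\,(x_i/y_i)^p\Big)^{1/p}.
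\]
By the definitions, the same quotient is $\prod_i(x_i/y_i)^{y_i}$ for $c=0$, and $\min_ix_i/y_i$ for $c=-1$. In each case it is a weighted power mean of order $p<1$. So it is at most $\sum_iy_i(x_i/y_i)=1$, with equality if $x=y$.
\end{proof}

Let $R_\perp$ be the upper left $(n-1)\times(n-1)$ block of $R$, so that $R=\diag(R_\perp,0)$.

\begin{lem}\label{lem:separate}
Let $c\geq-1$, and let $\gamma$ be regular. Suppose that \eqref{eq:J} holds along $\gamma$ for all admissible $E$ and all $t$. If $\diag(E_\perp,1)$ is admissible, then $l=\log\det E_\perp-f_\gamma+f_\gamma(0)$ satisfies
\begin{equation}\label{eq:three}
l(t)\geq\ell_t(l(0),l(1))\qquad\text{for all }t\in\,]0,1[ .
\end{equation}
\end{lem}
\begin{proof}
For every $\lambda>0$, the solution $E(\tau):=\diag(E_\perp(\tau),1-\tau+\tau\lambda)$ is admissible, and $J_\tau=(1-\tau+\tau\lambda)e^{l(\tau)}$. Given $t$, choose $\lambda$ such that $(b_0,b_1)=(1,\lambda)$ gives equality in Lemma \ref{lem:mean} for $l_i=l(i)$. Then \eqref{eq:J} becomes \eqref{eq:three}.
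\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Assume $\Ric_f^{N_*}\geq k$. By \eqref{eq:inf} and Lemma \ref{lem:Riccati}, $b$ is concave and $\RR[l]\leq0$. If $\gamma$ is not regular, then $c<0$ by Lemma \ref{lem:comp}, and the right hand side of \eqref{eq:J} vanishes. If $\gamma$ is regular, then Lemmas \ref{lem:comp} and \ref{lem:mean} give
\[
J_t=b(t)e^{l(t)}\geq(t_0b(0)+t_1b(1))\,e^{\ell_t(l(0),l(1))}\geq\MM_t^\gamma(J_0,J_1).
\]

For the converse, suppose that $Q(v,q)<k(v)$ for some $v\neq0$ and $q\in\R$. Along the geodesic with initial velocity $v$, solve
\begin{equation}\label{eq:umbilic}
E_\perp''+R_\perp E_\perp=0,\qquad E_\perp(0)=I,\qquad E_\perp'(0)=\frac{q+f'(v)}{n-1}\,I .
\end{equation}
The associated function $l$ has $l'(0)=q$. By the equality case of Lemma \ref{lem:Riccati},
\[
\RR[l](0)=k(v)-Q(v,q)>0 .
\]
Choose $r>0$ so small that $\det E_\perp>0$ and $\RR[l]>0$ on $[0,r]$, and that this segment is short when parametrized on $[0,1]$. This change of parameter multiplies $\RR[l]$ by $r^2$. Lemma \ref{lem:comp} then contradicts Lemma \ref{lem:separate}. Thus $Q(v,q)\geq k(v)$ for all $v$ and $q$, and \eqref{eq:inf} completes the proof.
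\end{proof}

\section{Displacement convexity}\label{sec:disp}
We now deduce Theorem \ref{thm:main} and its corollaries from Proposition \ref{prop:key}.

\subsection{From curvature bounds to displacement convexity}

\begin{prop}\label{prop:forward}
Let $c\geq-1$. If \eqref{eq:J} holds for all non-constant minimal geodesics and all admissible solutions, then $\TwCD_{\eps,c}(k)$ holds.
\end{prop}
\begin{proof}
Write $a_i:=1/\rho_i(\gamma(i))$. The twisted mean is homogeneous of degree one, and $\beta_i=1$ on constant geodesics. Hence \eqref{eq:MA} and \eqref{eq:J} yield
\[
\rho_t(\gamma(t))\leq\frac1{\MM_t^\gamma(a_0,a_1)}\qquad\text{for $\Pi$-almost every $\gamma$}.
\]
For $c=-1$ this implies \eqref{eq:sup}.

Let $c>-1$ and $U\in\mathcal{DC}_c$. The function $u$ is non-decreasing, since $U$ is convex and $U(0)=0$. Apply the convexity of $z\mapsto u(z^{-1/p})$ at the points $(\beta_ia_i)^p$, or for $p=0$ that of $z\mapsto u(e^{-z})$ at the points $\log(\beta_ia_i)$. We obtain
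\begin{equation}\label{eq:u}
u(\rho_t(\gamma(t)))\leq u\left(\frac1{\MM_t^\gamma(a_0,a_1)}\right)\leq\sum_{i=0}^1\theta_i\,u\left(\frac1{\beta_ia_i}\right).
\end{equation}
For non-regular $\gamma$, the last two terms are equal. Integration against $\Pi$ gives \eqref{eq:TwCD}.
\end{proof}

\begin{remark}\label{rem:noncpt}
Compactness of the supports was used only through Theorem \ref{thm:OT}. On Riemannian manifolds, the curvature bound therefore gives \eqref{eq:TwCD} for all absolutely continuous measures with finite second moment, whenever both sides are defined.
\end{remark}

\subsection{From displacement convexity to curvature bounds}

\begin{lem}\label{lem:BM}
For $c\geq-1$, the condition $\TwCD^{\rm rel}_{\eps,c}(k)$ implies $\TwBM_{\eps,c}(k)$.
\end{lem}
\begin{proof}
Let $\mu_0,\mu_1$ be the normalized restrictions of $\m$ to $X,Y$. Then $\mu_t$ is concentrated on the compact set $Z:=Z_t(X,Y)$. Put $m_*:=\inf_{\gamma\in\Gamma(X,Y)}\MM_t^\gamma(\m(X),\m(Y))$.

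If $c=-1$, then $1/\m(Z)\leq\|\rho_t\|_{L^\infty}\leq1/m_*$. If $c>-1$ and $U=H$, then the second inequality in \eqref{eq:u} is an identity. Jensen's inequality and \eqref{eq:TwCD} therefore give
\[
u(1/\m(Z))\leq\int_MH(\rho_t)\,\dd\m\leq u(1/m_*).
\]
Since $u(r)=H(r)/r$ is strictly increasing, $\m(Z)\geq m_*$.
\end{proof}

\begin{prop}\label{prop:back}
For every $c\in\R$, the condition $\TwBM_{\eps,c}(k)$ implies \eqref{eq:J} for all short $\gamma$, all admissible $E$ and all $t\in\,]0,1[$.
\end{prop}
\begin{proof}
Put $S(\tau):=\int_0^\tau(E^TE)^{-1}$. Since $A$ is symmetric,
\[
(ES)''=E''S+(A-A^T)(E^T)^{-1}=-R\,ES .
\]
Thus, for $\xi,\zeta\in\R^n$, the Jacobi field with end values $\xi$ and $E(1)\zeta$ is
\begin{equation}\label{eq:field}
\tau\mapsto E(\tau)\big\{\xi+S(\tau)S(1)^{-1}(\zeta-\xi)\big\}.
\end{equation}

The matrix $B:=S(t)S(1)^{-1}$ is similar to $S(1)^{-1/2}S(t)S(1)^{-1/2}$, and $0<S(t)<S(1)$ as quadratic forms. Hence $B$ has a basis of eigenvectors $v_1,\dots,v_n$, with eigenvalues in $]0,1[$. Consequently the parallelotope $C:=\{\sum_jz_jv_j\mid|z_j|\leq1\}$ satisfies
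\begin{equation}\label{eq:cube}
(I-B)C+BC=C .
\end{equation}

For $\tau=0,t,1$, take a smooth chart centered at $\gamma(\tau)$ whose coordinate frame at the origin is $e_1(\tau),\dots,e_n(\tau)$. In this chart, the density of $\m$ at the origin is $e^{-f_\gamma(\tau)}$. For small $r>0$, let $X_r:=rC$ in the chart at $\gamma(0)$, and $Y_r:=rE(1)C$ in the chart at $\gamma(1)$.

As $\gamma$ is short, the point at time $t$ on the minimal geodesic from $x\in X_r$ to $y\in Y_r$ is a smooth function of $(x,y)$. Its differential at $(\gamma(0),\gamma(1))$ is given by \eqref{eq:field}. For $x=r\xi$ and $y=rE(1)\zeta$ with $\xi,\zeta\in C$, that point is therefore
\[
rE(t)\big\{(I-B)\xi+B\zeta\big\}+O(r^2).
\]
By \eqref{eq:cube}, we get $Z_t(X_r,Y_r)\subset(r+O(r^2))E(t)C$.

Let $|C|$ be the Lebesgue measure of $C$, and put $V_r:=r^n|C|e^{-f_\gamma(0)}$. As $r\to0$,
\[
\frac{\m(X_r)}{V_r}\to J_0,\qquad\frac{\m(Y_r)}{V_r}\to J_1,\qquad\limsup_{r\to0}\frac{\m(Z_t(X_r,Y_r))}{V_r}\leq J_t .
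\]
The geodesics in $\Gamma(X_r,Y_r)$ converge uniformly to $\gamma$ in $C^1$, so their coefficients converge to those of $\gamma$. Dividing the Brunn--Minkowski inequality by $V_r$ and letting $r\to0$, we obtain \eqref{eq:J}.
\end{proof}

\subsection{Optimality of the range}

\begin{prop}\label{prop:fail}
If $c<-1$ or $c>1/(n-1)$, then neither $\TwBM_{\eps,c}(k)$ nor $\TwCD^{\rm rel}_{\eps,c}(k)$ holds.
\end{prop}
\begin{proof}
In both cases $np>1$, and strict convexity gives
\begin{equation}\label{eq:strict}
(3/4)^{np}<\tfrac12+\tfrac12(1/2)^{np}.
\end{equation}
Fix $o\in M$. For $x\neq o$ near $o$, let $\gamma_x:[0,1]\to M$ be the first half of the minimal geodesic from $x$ to $o$. As $x\to o$, this geodesic is eventually short, and its coefficients $\beta_i$ tend to $1$.

Take the solution $E$ along $\gamma_x$ with $E(0)=I$ and $E'(0)=-I/2$. For $x$ close to $o$ it is admissible, and $J_\tau\to(1-\tau/2)^n$ as $x\to o$. Hence \eqref{eq:J} fails at $t=1/2$ by \eqref{eq:strict}. Proposition \ref{prop:back} then excludes $\TwBM_{\eps,c}(k)$.

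Next, let $T_\tau(x):=\gamma_x(\tau)$. The exponential map at $o$ of the reverse Finsler structure conjugates $T_\tau$ to the homothety with ratio $1-\tau/2$. That exponential map is $C^1$, and its differential at the origin is the identity. So the Jacobian $J_\tau(x)$ of $T_\tau$ with respect to $\m$ also tends to $(1-\tau/2)^n$ as $x\to o$.

Let $\mu_0$ be the normalized restriction of $\m$ to a compact set of positive measure in a small punctured neighborhood of $o$, and let $\mu_1:=(T_1)_\sharp\mu_0$. For every coupling $\pi$ of $(\mu_0,\mu_1)$,
\[
\|d\|_{L^2(\pi)}\geq\|d(\cdot,o)\|_{L^2(\mu_0)}-\|d(\cdot,o)\|_{L^2(\mu_1)},
\]
with equality for the coupling given by $T_1$. Thus $T_1$ is optimal. For $U=H$ and $t=1/2$, the inequality \eqref{eq:TwCD} now reads
\[
\int_MJ_{1/2}^p\,\dd\mu_0\geq\frac12\int_M\big(\beta_0^p+\beta_1^pJ_1^p\big)\,\dd\mu_0 .
\]
If the neighborhood is small enough, this contradicts \eqref{eq:strict}.
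\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:key} and \ref{prop:forward} show that 1 implies 2. The statement 3 is a special case of 2, and it implies 4 by Lemma \ref{lem:BM}. Propositions \ref{prop:back} and \ref{prop:key} show that 4 implies 1. The last assertion is Proposition \ref{prop:fail}.
\end{proof}

We turn to the counterexamples for $\eps=0$. Let $N\in\,]-\infty,1[\,\cup\,]n,+\infty]$, so that $\eps_0>0$. On a Riemannian manifold with $f=(n-1)\log\psi$, we have $e^{-4f/(n-1)}=\psi^{-4}$ and
\[
\Ric_f^1=\Ric_g+(n-1)\frac{\nabla^2\psi}{\psi},\qquad\Ric_f^N=\Ric_f^1-(n-1)\,\eps_0\,\frac{d\psi\otimes d\psi}{\psi^2}.
\]

\begin{example}\label{ex:flat}
Given $\kappa\in\R$, choose $\lambda>\max\{\kappa,0\}$, and let $\psi(x):=\sqrt{\lambda+|x|^2}$ on the Euclidean space $\R^n$. For a unit vector $v$ at $x$,
\[
\Ric_f^1(v)=(n-1)\big(\lambda+|x|^2-\langle x,v\rangle^2\big)\psi^{-4}\geq(n-1)\kappa\,\psi^{-4}.
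\]
Hence $\TwCD(\kappa,N,0)$ holds by Theorem \ref{thm:main} and Remarks \ref{rem:KS}, \ref{rem:noncpt}. However, for $v=x/|x|$,
\[
\psi^4\,\Ric_f^N(v)=(n-1)(\lambda-\eps_0|x|^2)\to-\infty\qquad\text{as }|x|\to\infty .
\]
So \eqref{eq:LMO} with $\eps=0$ fails for every $K$.
\end{example}

\begin{example}
The equivalence also fails on closed manifolds. Let $\kappa>0$, $\lambda>\sqrt\kappa$ and $P:=\diag(\kappa/\lambda,\lambda,\dots,\lambda)$. On the unit sphere in $\R^{n+1}$, put $\psi(x):=\langle Px,x\rangle^{1/2}$. Differentiating along a great circle with unit velocity $v$, we find
\[
\Ric_f^1(v)=(n-1)\big(\langle Px,x\rangle\langle Pv,v\rangle-\langle Px,v\rangle^2\big)\psi^{-4}\geq(n-1)\kappa\,\psi^{-4}.
\]
Equality holds along the great circles through $(1,0,\dots,0)$, and $\psi$ is not constant on them. Thus $\TwCD(\kappa,N,0)$ holds, while \eqref{eq:LMO} with $\eps=0$ and $K=(n-1)\kappa$ fails.
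\end{example}

\begin{proof}[Proof of Corollaries \ref{cor:range}, \ref{cor:Boltzmann} and \ref{cor:allN}]
For $c=c_{N,\eps}$ we have $\delta=\eps^2/\eps_0\geq0$. Therefore $N_*=N$ if $\eps\neq0$, and $c\geq-1$ if and only if $\eps^2\leq n\eps_0$. Theorem \ref{thm:main} and Example \ref{ex:flat} now give Corollary \ref{cor:range}.

For $(\eps,c)=(\sqrt{\eps_0},0)$ we have $\delta=1$, $N_*=N$ and $\sigma_1=s_\gamma$. In the variable $s=s_\gamma(t)$, the function $\eta:=\eta_0+\eta_1$ solves $\eta_{ss}=-a_\gamma^2w^2k(\dot\gamma)$ with zero boundary values. Hence
\[
\eta(t)=a_\gamma\int_0^1G(s_\gamma(t),s_\gamma(\tau))\,w(\tau)\,k(\dot\gamma(\tau))\,\dd\tau .
\]
The inequality in Corollary \ref{cor:Boltzmann} is thus \eqref{eq:TwCD} with $U=H$, and Theorem \ref{thm:main} applies.

Corollary \ref{cor:allN} follows from \eqref{eq:Ric} and Theorem \ref{thm:main} with $\eps=0$.
\end{proof}

\section{Continuous densities}\label{sec:cont}
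In this last section, $\m$ is only assumed to have a continuous positive density. Then $f$ and $w$ are continuous, and we solve \eqref{eq:ODE} as a first order system for $(\xi,w\xi')$. The conditions 2, 3, 4 of Theorem \ref{thm:main} keep their meaning. We show that they force the weight to be semi-convex along geodesics (cf.\ \cite{Ha} for the untwisted Riemannian case).

\begin{thm}
Let $-1\leq c\leq1/(n-1)$. Each of the conditions 2, 3, 4 is equivalent to the following: along every non-constant geodesic $\gamma$, the function $f_\gamma$ is locally semi-convex, and $\Ric_f^{N_*}(\dot\gamma)\geq k(\dot\gamma)$ almost everywhere. Here $f',f''$ are read as the almost everywhere derivatives of $f_\gamma$.
\end{thm}
\begin{proof}
Theorem \ref{thm:OT} is unaffected when $\m$ is multiplied by a continuous positive function. Lemmas \ref{lem:mean}, \ref{lem:separate}, \ref{lem:BM} and Propositions \ref{prop:forward}, \ref{prop:back} use only the continuity of $f$. It therefore suffices to extend Proposition \ref{prop:key}.

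Assume the stated curvature condition. Then $w$ and $l$ are Lipschitz, and $l'$ has bounded variation. So $\RR[l]$ is a measure. Its singular part is that of $-f_\gamma''$, which is non-positive. Its absolutely continuous part is non-positive by the computation in Lemma \ref{lem:Riccati}. The identity $LD+ck(\dot\gamma)D=cD\,\RR[l]$ and the integrations by parts in Lemma \ref{lem:comp} remain valid for measures. Hence \eqref{eq:J} follows as before.

Conversely, assume \eqref{eq:J} for short geodesics. Fix a geodesic $\gamma$ and a time $t_*$. Let $E_\perp$ solve the transversal Jacobi equation, with $E_\perp(t_*)=I$ and with $E_\perp'(t_*)$ any multiple of $I$. On a small interval around $t_*$, put
\[
l:=\log\det E_\perp-f_\gamma,\qquad\Lambda:=\frac{e^{cl}-1}{c}\quad(\Lambda:=l\text{ if }c=0).
\]
Lemma \ref{lem:separate} applies on every subinterval, after rescaling it to $[0,1]$ and normalizing $E_\perp$ at its left end point. In the variable $s$ given by $\dd s=\dd t/w$, it says that $\Lambda$ dominates the solution $\bar\Lambda$ of
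\[
\bar\Lambda_{ss}+w^2k(\dot\gamma)(1+c\bar\Lambda)=0
\]
with the same boundary values.

Apply this on $[s-r,s+r]$. As $r\to0$, the function $\bar\Lambda$ tends uniformly to $\Lambda(s)$, and hence
\[
\Lambda(s+r)+\Lambda(s-r)-2\Lambda(s)\leq-r^2\big(w^2k(\dot\gamma)e^{cl}\big)(s)+o(r^2).
\]
By Schwarz's theorem, a continuous function with non-positive upper second symmetric derivative is concave. So $\Lambda$ plus a second primitive of $w^2k(\dot\gamma)e^{cl}$ is concave in $s$. It follows that $l$, $f_\gamma$ and $w$ are locally Lipschitz, and that
\begin{equation}\label{eq:mono}
t\mapsto w\,e^{cl}\,l'+\int_{t_*}^tw\,e^{cl}\,k(\dot\gamma)\,\dd\tau
\end{equation}
is non-increasing, where $l'$ denotes the right derivative. Since $we^{cl}$ is positive and locally Lipschitz, the distribution $l''$ is locally bounded above. Thus $f_\gamma$ is semi-convex near $t_*$, which was arbitrary.

Now let $t_*$ be a time at which the right derivative of $f_\gamma$ is differentiable; almost every time has this property. Given $q\in\R$, choose $E_\perp'(t_*)$ as in \eqref{eq:umbilic}. Differentiating \eqref{eq:mono} at $t_*$ gives $\RR[l](t_*)\leq0$. By the equality case of Lemma \ref{lem:Riccati}, this means $Q(\dot\gamma(t_*),q)\geq k(\dot\gamma(t_*))$. Taking the infimum over $q$ completes the proof.
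\end{proof}

\end{document}
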